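\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[titletoc]{appendix}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbf{E}}

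\begin{document}
\title{\large\textbf{The inclusion-exclusion principle for tautological sheaves\\ on Hilbert schemes of points in every characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu proved, in characteristic zero, an inclusion-exclusion principle for the Euler characteristics of tautological sheaves on Hilbert schemes of points under double point degenerations. We prove it in every characteristic and for all strictly semistable degenerations. It follows from a formula in the Grothendieck groups of symmetric products, valid in families, whose only input is the equivariant series of affine space. In particular, universal polynomials exist over every field. In mixed characteristic we show that the principle is equivalent to the flatness of the Hilbert scheme of affine space. It therefore fails, and the universal polynomials depend on the characteristic, in every dimension at least $16$. The main tool is a d\'evissage of sheaves that are natural for \'etale maps.
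\end{abstract}

\tableofcontents

\section{Introduction}
Let $R$ be a discrete valuation ring and let $d\geq1$. By a \emph{semistable degeneration} of relative dimension $d$ we mean a proper flat algebraic space $\mathfrak X$ over $R$ with two properties. First, the generic fiber $X$ is smooth of pure dimension $d$. Second, the special fiber is a sum $Y_1+\dots+Y_m$ of effective Cartier divisors such that, for $\emptyset\neq I\subset[m]=\{1,\dots,m\}$, the intersection $Y_I=\bigcap_{i\in I}Y_i$ is empty or smooth of pure dimension $d+1-|I|$ over the residue field. Consider the bundles of lines
\[
\PP_I=\PP\Big(\bigoplus_{i\in I}\cO_{\mathfrak X}(Y_1+\dots+Y_i)|_{Y_I}\Big)\longrightarrow Y_I .
\]
They are smooth and proper of dimension $d$, and $\PP_{\{i\}}=Y_i$.

A vector bundle $E$ on a smooth algebraic space $X$ gives a tautological bundle $E^{[n]}$ on $\Hilb^n(X)$, with fiber $H^0(Z,E|_Z)$ at a subscheme $Z$. Write $\Lambda_{-u}W=\sum_i(-u)^i\wedge^iW$. For a list $\bE=(E_1,\dots,E_k)$ of bundles of ranks $\mathbf r=(r_1,\dots,r_k)$, set
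\[
\Lambda_n(\bE)=\bigotimes_{j=1}^k\Lambda_{-u_j}\big(E_j^{[n]\vee}\big)\otimes\Lambda_{-v_j}\big(E_j^{[n]}\big),
\qquad
Z(X,\bE)=\sum_{n\geq0}\chi\big(\Hilb^n(X),\Lambda_n(\bE)\big)Q^n,
\]
the latter when $X$ is proper. Since the list may contain repetitions, these series determine the Euler characteristics of all tensor products of Schur functors of tautological bundles and their duals. Pullbacks of $\bE$ are again denoted by $\bE$.

\begin{theorem}\label{thm-IE}
Suppose that $R$ contains a field, of any characteristic. For every semistable degeneration $\mathfrak X$ over $R$ and every list $\bE$ of vector bundles on $\mathfrak X$,
\begin{equation}\label{eq-IE}
\log Z(X,\bE)=\sum_{\emptyset\neq I\subset[m]}(-1)^{|I|-1}\log Z(\PP_I,\bE).
\end{equation}
\end{theorem}

The main theorem of Hu \cite[Theorem 1.1]{Hu21} is the case of characteristic zero with $m=2$, $k=2$ and $v_1=u_2=0$. (For a family over a connected smooth curve, the case $m=1$ allows one to replace the generic fiber by any smooth fiber.) The extension to positive characteristic is raised as a problem at the end of the introduction of \cite{Hu21}.

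We deduce Theorem \ref{thm-IE} from a formula for $Z$. The torus fixed points of the schemes $\Hilb^n(\A^d)$ are the monomial ideals, which we index by the finite sets $\lambda\subset\mathbb N^d$ of exponents of the monomials outside the ideal. Let $H_\lambda\in\QQ(t_1,\dots,t_d)$ be the equivariant Hilbert series of the local ring at $\lambda$; see Section \ref{sec-local}. With further variables $z_{ja}$, $1\leq a\leq r_j$, define
\begin{gather}
Z_{\mathrm{loc}}=\sum_\lambda Q^{|\lambda|}H_\lambda\prod_{\alpha\in\lambda}\prod_{j,a}(1-u_jz_{ja}^{-1}t^{-\alpha})(1-v_jz_{ja}t^\alpha),\notag\\
\sum_{n\geq1}\Theta_nQ^n=(1-t_1)\cdots(1-t_d)\,\log Z_{\mathrm{loc}}.\label{eq-Theta}
\end{gather}
The function $\Theta_n$ is symmetric in the $t_i$ and, for each $j$, in the $z_{ja}$. It depends on the base field only through the characteristic $p\geq0$, and we write $\Theta_n^{(p)}$ when this matters.

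For $X\to B$, let $S^n(X)$ be the relative symmetric product, $\rho:\Hilb^n(X/B)\to S^n(X)$ the Hilbert--Chow morphism, and $\Delta_n:X\to S^n(X)$ the map $x\mapsto n[x]$. Throughout, $G_0$ denotes the Grothendieck group of coherent sheaves \emph{tensored with $\QQ$}. Addition of cycles makes $\prod_nG_0(S^n(X))$ a commutative ring when $B$ is smooth.

\begin{theorem}\label{thm-formula}
Let $\Bbbk$ be any field.
\begin{enumerate}
\item[(i)] The product $\Theta_n\prod_i(1+t_i+\dots+t_i^{n-1})$ is a Laurent polynomial in $t,z$ over $\QQ[u,v]$. In particular $\Theta_n$ is regular at $t=z=1$.
\item[(ii)] Let $B$ be a smooth separated $\Bbbk$-scheme of finite type. Let $X\to B$ be a smooth separated algebraic space of finite type and pure relative dimension $d$, with a list $\bE$ of ranks $\mathbf r$. Let $\Theta_n(X)\in G_0(X)[u,v]$ be obtained by substituting the $K$-theoretic Chern roots of $\Omega_{X/B}$ for the $t_i$ and those of $E_j$ for the $z_{ja}$. Then
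\begin{equation}\label{eq-formula}
\sum_{n\geq0}\rho_*[\Lambda_n(\bE)]=\exp\Big(\sum_{n\geq1}\Delta_{n*}\Theta_n(X)\Big).
\end{equation}
\item[(iii)] If $B=\Spec\Bbbk$ and $X$ is proper, then $\log Z(X,\bE)=\sum_{n\geq1}\chi\big(X,\Theta_n(X)\big)Q^n$.
\end{enumerate}
\end{theorem}

This extends the universal polynomials of \cite[Theorem 1.3]{Hu21} to all fields, and identifies them.

\begin{corollary}\label{cor-universal}
Fix $p\geq0$, $d$ and $\mathbf r$. There are unique polynomials $f_n^{(p)}$ over $\QQ[u,v]$, homogeneous of degree $d$ in the Chern classes of $T_X$ and the $E_j$, such that
\[
Z(X,\bE)=\exp\Big(\sum_{n\geq1}Q^n\int_Xf_n^{(p)}\Big)
\]
for all smooth proper algebraic spaces $X$ of pure dimension $d$ over fields of characteristic $p$. In terms of the Chern roots $x_i$ of $T_X$ and $\epsilon_{ja}$ of $E_j$, the polynomial $f_n^{(p)}$ is the degree $d$ part of
\[
\Theta_n^{(p)}(e^{-x},e^{\epsilon})\prod_i\frac{x_i}{1-e^{-x_i}}.
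\]
It is determined by the products of projective spaces equipped with direct sums of line bundles $\cO$ and $\mathrm{pr}_i^*\cO(1)$.
\end{corollary}

One would like to drop the remaining hypothesis on $R$, and to have the same polynomials in all characteristics. This is impossible, and the obstruction can be described exactly.

\begin{theorem}\label{thm-mixed}
For a prime $p$ and integers $d,n\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Hilb^n(\A^d_{\ZZ_{(p)}})$ is flat over $\ZZ_{(p)}$.
\item[(b)] $\Theta_i^{(p)}=\Theta_i^{(0)}$ for all $i\leq n$ and all $\mathbf r$.
\item[(c)] $f_i^{(p)}=f_i^{(0)}$ for all $i\leq n$ and all $\mathbf r$.
\item[(d)] Equation \eqref{eq-IE} holds modulo $Q^{n+1}$ for all $(\mathfrak X,\bE)$ of relative dimension $d$ over discrete valuation rings of mixed characteristic $(0,p)$.
\end{enumerate}
These conditions hold if $d\leq2$. For given $d$ and $n$ they hold for all but finitely many $p$. If $d\geq16$, then for every $p$ they fail for all sufficiently large $n$.
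\end{theorem}

The last assertion rests on Jelisiejew's components in characteristic $p$ \cite{Jel20}.

The motivation of \cite{Hu21} is a conjecture of Zhou, stated there as Conjecture 1.4. It concerns two line bundles, with $u_1=u$, $v_2=v$ and $v_1=u_2=0$, and predicts for $d\geq2$ that
\begin{equation}\label{eq-Zhou}
\log Z(X,\bE)=\sum_{n\geq1}\chi\big(X,(1-u^nE_1^\vee)(1-v^nE_2)\big)\frac{Q^n}{n}.
\end{equation}
A conjectural identity for $Z_{\mathrm{loc}}$ which implies it in characteristic zero is formulated in \cite{Hu25}. We find which part of that identity is needed, in any characteristic.

\begin{corollary}\label{cor-Zhou}
Equation \eqref{eq-Zhou} holds for all pairs of line bundles on all smooth proper algebraic spaces of pure dimension $d$ in characteristic $p\geq0$ if and only if, for every $n$, the Taylor expansion at $t=1$ of
\[
D_n=\Theta_n^{(p)}\big|_{z=1}-\frac{(1-u^n)(1-v^n)}{n}\prod_{i=1}^d\frac{1-t_i}{1-t_i^n}
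\]
has no terms of degree at most $d$.
\end{corollary}

We now compare with earlier work. Universality for surfaces is due to Ellingsrud, G\"ottsche and Lehn \cite{EGL01}, from whom we take the use of disjoint unions to linearize a logarithm. In higher dimensions over $\mathbb C$, Li \cite{Li06} treats the virtual degree for threefolds and Rennemo \cite{Ren17} treats tautological integrals. As explained in \cite{Hu21}, such integrals do not give Euler characteristics of coherent sheaves on singular Hilbert schemes. Exponential formulas on complex symmetric products were obtained by Moonen \cite{Moo78} for their Todd classes, by Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura \cite{CMOSY13} for motivic classes of Hilbert schemes, and by Okounkov \cite[\S5.3]{Oko17} for factorizable sequences of sheaves. Okounkov's lemma is the closest precedent for the shape of \eqref{eq-formula}. Our natural sheaves are modelled on the natural bundles of differential geometry \cite{PT77,ET79}, where the use of homotheties is standard.

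Hu's proofs use the good degenerations of Li and Wu and the algebraic cobordism of bundles \cite{LP12}, and these are the two places where he assumes characteristic zero. We use neither. The difficulty in our approach is that $X^n\to S^n(X)$ is wildly ramified and can be inseparable over the diagonals. We handle it by flattening this map over each stratum, and then inverting the direct image of the structure sheaf in rational $K$-theory.

Section \ref{sec-natural} introduces natural sheaves, and Section \ref{sec-devissage} carries out their d\'evissage. Section \ref{sec-local} studies $Z_{\mathrm{loc}}$. Theorems \ref{thm-IE} and \ref{thm-formula} and the corollaries are proved in Section \ref{sec-proofs}, and Theorem \ref{thm-mixed} in Section \ref{sec-mixed}. Appendix \ref{sec-app} contains the identity of characteristic numbers behind \eqref{eq-IE}.

We do not prove or disprove Zhou's conjecture, and we do not decide whether (a) holds for all $n$ and $p$ when $3\leq d\leq15$. Also, the dependence on the characteristic is detected by bundles of large rank, and we make no claim about it for line bundles.

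\section{Natural sheaves on symmetric products}\label{sec-natural}

\subsection{Grothendieck groups}\label{sec-G}

\begin{lemma}\label{lem-nilpotent}
Let $Y$ be a separated algebraic space of finite type over a field, with $\dim Y\leq e$. If $W_0,\dots,W_e$ are vector bundles of constant ranks, then $\prod_i([W_i]-\rk W_i)$ annihilates $G_0(Y)$.
\end{lemma}
\begin{proof}
Let $\cG$ be a coherent sheaf with scheme-theoretic support $S$. A bundle $W$ is trivial on a dense open subspace of $S$. By the localization sequence, $([W]-\rk W)[\cG]$ comes from the complement of that subspace. So each factor lowers the filtration by dimension of support.
\end{proof}

Let $X\to B$ and $\bE$ be as in Theorem \ref{thm-formula}(ii), and let $\pi:\mathrm{Fl}\to X$ parametrize complete flags in each of $\Omega_{X/B},E_1,\dots,E_k$. Let $\Theta$ be a power series over $\QQ$ in the $1-t_i$ and $1-z_{ja}$, symmetric in each group of variables. We define $\Theta(X)\in G_0(X)$ by substituting the successive quotients of the universal flags, applying the result to $[\cO_{\mathrm{Fl}}]$, and pushing forward by $\pi$. By Lemma \ref{lem-nilpotent}, terms of degree greater than $\dim\mathrm{Fl}$ contribute zero.

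Put $\Gamma=\GL_d\times\prod_j\GL_{r_j}$. The frames of $(T_{X/B},E_1,\dots,E_k)$ form a $\Gamma$-torsor, so a representation $V$ of $\Gamma$ gives a bundle $V(X)$. Its pullback to $\mathrm{Fl}$ is filtered by the line bundles attached to the weights of $V$. Since $\pi_*\pi^*=\mathrm{id}$, we have $[V(X)]=\Theta(X)$ where $\Theta$ is the character of $V$. Here the $t_i$ are the weights of the dual standard representation of $\GL_d$. We identify virtual representations with their characters.

The product on $\mathbf G(X)=\prod_{n\geq0}G_0(S^n(X))[u,v]$ is the external product over $B$, followed by the direct image under the finite addition maps $S^n(X)\times_BS^{n'}(X)\to S^{n+n'}(X)$. The external product is the alternating sum of the Tor sheaves over $B$, which is finite because $B$ is smooth. It commutes with proper direct images.

\subsection{Families and charts}
From here to the end of Section \ref{sec-local}, the field $\Bbbk$ is algebraically closed, and $d$ and $\mathbf r$ are fixed.

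\begin{definition}
A \emph{family} is a pair $(X\to B,\bE)$ as in Theorem \ref{thm-formula}(ii), abbreviated to $X$. A \emph{morphism} $f:X'\to X$ of families consists of a morphism $B'\to B$, an \'etale $B'$-morphism $X'\to X\times_BB'$, and isomorphisms $f^*E_j\cong E'_j$. We regard $\A^d$, with trivial bundles, as a family over $\Spec\Bbbk$.
\end{definition}

Powers, symmetric products and Hilbert spaces of families are taken relative to the base. We use the following facts from \cite{Ryd08,Ryd11,RS10}. The spaces $S^n(X)$ and $\Hilb^n(X)$ are separated algebraic spaces of finite type, and the quotient map $\nu:X^n\to S^n(X)$ is finite and surjective. Since $X$ is flat over $B$, the space $S^n(X)$ is the space of divided powers. It commutes with base change, as does the Grothendieck--Deligne norm morphism $\rho$. For a morphism $f:X'\to X$, let
\[
O_f\subset S^n(X')
\]
be the open subspace of cycles on whose geometric support $f$ is injective. Then $O_f\to S^n(X)\times_BB'$ is \'etale \cite[Proposition 3.3.15]{Ryd08}.

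\begin{lemma}\label{lem-chart}
For each geometric point $\xi$ of $S^n(X)$ there are morphisms of families $X\xleftarrow{f}U\xrightarrow{g}\A^d$, with $U$ over the same base as $X$, such that $\xi$ lifts to $O_f\cap O_g$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_\ell$ be the support of $\xi$. Choose affine \'etale neighborhoods $(U_i,x_i')$ of the $x_i$ on which $\bE$ is trivial and which have \'etale maps $g_i:U_i\to\A^d_B$. As $\Bbbk$ is infinite, we can translate the $g_i$ so that the points $g_i(x_i')$ are distinct. Take $U=\bigsqcup U_i$.
\end{proof}

We call such a diagram a \emph{chart}. In a chart, $O_f\to S^n(X)$ is \'etale, and $O_g\to S^n(\A^d)$ is smooth of relative dimension at most $\dim B$.

\subsection{Natural spaces and sheaves}

\begin{definition}
A \emph{natural space} $M$ of degree $n$ assigns to each family a separated morphism of finite type $M(X)\to S^n(X)$, and to each $f:X'\to X$ an isomorphism
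\[
M(X')|_{O_f}\cong M(X)\times_{S^n(X)}O_f
\]
over $O_f$. Let $M(f):M(X')|_{O_f}\to M(X)$ be the resulting map. These maps must respect identities and compositions, wherever defined.

A \emph{natural sheaf} $\cG$ on $M$ consists of quasi-coherent sheaves $\cG_X$ on $M(X)$ and isomorphisms $M(f)^*\cG_X\cong\cG_{X'}|_{O_f}$ satisfying the cocycle condition. It is \emph{coherent} if all $\cG_X$ are. Morphisms of natural spaces and of natural sheaves are required to commute with these data.
\end{definition}

The spaces $S^n(X)$, $X^n$ and $\Hilb^n(X)$ are natural. Indeed, a subscheme whose cycle lies in $O_f$ is embedded by $f$, since the map in question is proper, unramified and universally injective. The induced map $\Hilb^n(X')|_{O_f}\to\Hilb^n(X)\times_BB'$ is \'etale by the infinitesimal lifting property. For $X^n$ and for $\Hilb^n(X)$, the map to the required fiber product is then \'etale and bijective on geometric points, hence an isomorphism. The same description shows that the bundles $E_j^{[n]}$ are natural. Comparing with $\A^d$ through charts, we see that $\rho$ is proper and that $\Hilb^n(X)$ is flat over $B$.

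\begin{lemma}\label{lem-operations}
\begin{enumerate}
\item[(i)] A natural sheaf $\cG$ is zero if $\cG_{\A^d}=0$.
\item[(ii)] Kernels, cokernels, tensor products, and inverse and higher direct images along morphisms of natural spaces preserve naturality. So do annihilators and Fitting ideals of coherent sheaves, and radicals of ideals.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{lem-chart}. Each operation in (ii) produces sheaves $\cH_X$ with comparison maps $c_f:M(f)^*\cH_X\to\cH_{X'}|_{O_f}$. These respect compositions, and $c_f$ is an isomorphism when $M(f)$ is smooth.

Let $f:X'\to X$ be arbitrary and let $\xi'$ be a geometric point of $O_f$. Choose a chart $X\leftarrow U\to\A^d$ at the image of $\xi'$, and put $U'=U\times_XX'$. Then $X'\leftarrow U'\to\A^d$ is a chart at $\xi'$. Near the corresponding points, the comparison maps for the four arrows of these two charts are isomorphisms. Since $U'\to\A^d$ factors through $U$, the comparison map for $U'\to U$ is an isomorphism there. Hence so is the one for $U'\to X$. By \'etale descent along the chart $U'\to X'$, the map $c_f$ is an isomorphism over $\xi'$.
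\end{proof}

Thus the natural coherent sheaves on $M$ form an abelian category, on which each functor $\cG\mapsto\cG_X$ is exact. Let $K(M)$ be its Grothendieck group.

\begin{lemma}\label{lem-localization}
Let $\cI$ be a natural ideal on $M$ and let $j:M^\circ\to M$ be the complement of its zero locus. Let $\cG,\cH_1,\dots,\cH_c$ be natural coherent sheaves on $M$. Suppose that $j^*\cG$ has a natural filtration with quotients $j^*\cH_1,\dots,j^*\cH_c$. Then $[\cG]-\sum[\cH_i]$ lies in the subgroup of $K(M)$ generated by the sheaves killed by $\cI$.
\end{lemma}
\begin{proof}
A natural coherent sheaf that vanishes on $M^\circ$ is killed by a fixed power of $\cI$, by Lemma \ref{lem-operations}(i). So its class lies in the subgroup. A natural subsheaf $\mathcal F\subset j^*\cG$ extends to the natural coherent subsheaf $\ker(\cG\to j_*(j^*\cG/\mathcal F))$ of $\cG$. Extending the filtration in this way, we reduce to $c=1$. Now extend the graph of $j^*\cG\cong j^*\cH_1$ to a subsheaf of $\cG\oplus\cH_1$. The kernels and cokernels of its two projections vanish on $M^\circ$.
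\end{proof}

\section{D\'evissage of natural sheaves}\label{sec-devissage}

\subsection{Configuration spaces}
Let $C_\ell(X)\subset X^\ell$ be the space of tuples of distinct points. It is a natural space of degree $\ell$, and it is smooth over $\Bbbk$.

\begin{proposition}\label{prop-conf}
Every natural coherent sheaf $\cG$ on $C_\ell$ has a finite natural filtration whose quotients are restrictions of bundles $V_1(X)\boxtimes\dots\boxtimes V_\ell(X)$, with $V_i$ representations of $\Gamma$.
\end{proposition}
\begin{proof}
\textsc{Step 1}: Let $A$ be the disjoint union of $\ell$ copies of the family $\A^d$. The group $(\mathbb G_a^d\rtimes\Gamma)^\ell$ acts on $A$ and its trivial bundles. This group is smooth, so the action map is a morphism of families, and naturality makes $\cG_A$ equivariant. The fiber $V$ of $\cG_A$ at the origin $o$ of the component $(\A^d)^\ell\subset C_\ell(A)$ is therefore a representation of $\Gamma^\ell$. The translations identify $\cG_A$ with $V\otimes\cO$ on this component.

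Let $\mu(s)\in\Gamma^\ell$ be the central element which multiplies each copy of $\A^d$ by $s$ and has trivial components in the $\GL_{r_j}$. Write $V=\bigoplus_wV^w$, where $\mu(s)$ acts on the subrepresentation $V^w$ by $s^w$.

For a family $X$, choose \'etale maps $U_i\to X$ and morphisms of families $U_i\to\A^d$, for $1\leq i\leq\ell$. They define $g:\bigsqcup U_i\to A$. On the open subspace of $U_1\times_B\dots\times_BU_\ell$ lying over $C_\ell(X)$, the morphism $g$ identifies $\cG_X$ with $V\otimes\cO$. These open subspaces form an \'etale covering of $C_\ell(X)$, so $\cG_X$ is a vector bundle with transition functions $\gamma$ in $\GL(V)$. The morphism $g$ also gives frames at the $\ell$ points, with transition functions $a$ in $\Gamma^\ell$. We claim that $\gamma$ preserves each $\bigoplus_{w'\leq w}V^{w'}$, and acts on the quotients $V^w$ as $a$ does.

\textsc{Step 2}: Since $C_\ell(X)$ is reduced, it suffices to check the claim at a $\Bbbk$-point. Restrict to the fiber over the corresponding point of $B$, pass to a common \'etale neighborhood, and translate. We obtain pointed affine schemes $(U_i,x_i)$ over $\Bbbk$ and two morphisms of families $g,g':U=\bigsqcup U_i\to A$ sending $x=(x_i)$ to $o$. They induce isomorphisms $g_*,g'_*:\cG_U|_x\to V$, and $\gamma=g'_*g_*^{-1}$.

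After shrinking, the components of $g$ generate the maximal ideal of $x_i$ on each $U_i$. Thus $g'=Jg$ for a matrix $J$ of functions on $U$, and $J(x_i)$ is the $\GL_d$-component of $a$ at $x_i$. Consider the deformation to the normal cone
\[
\widetilde U=\bigsqcup_i\{(q,y,s)\in U_i\times\A^d\times\A^1: g(q)=sy\},
\]
with $\bE$ pulled back from $U$. Define two maps to $A$ by
\[
\widetilde g(q,y,s)=y,\qquad \widetilde g'(q,y,s)=J(q)y,
\]
and equip them with the trivializations of $\bE$ given by $g$ and $g'$. The map $(\widetilde g,s)$ is a base change of $g$, so it is \'etale and $\widetilde U$ is a family over $\A^1$. For $s\neq0$ the fiber is $U$, and the two maps are $\mu(s)^{-1}g$ and $\mu(s)^{-1}g'$. For $s=0$ the map $\widetilde g$ identifies the fiber with $A$, and $\widetilde g'=a\widetilde g$. In particular $(\widetilde g',s)$ is \'etale, being so on each fiber.

Both maps send the section $s\mapsto(x_i,0,s)_i$ to $o$. They give two trivializations of $\cG_{\widetilde U}$ along it, which differ by an element $\widetilde\gamma(s)\in\GL(V\otimes\Bbbk[s])$ satisfying
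\[
\widetilde\gamma(s)=\mu(s)^{-1}\gamma\,\mu(s)\quad(s\neq0),\qquad \widetilde\gamma(0)=a .
\]
The block $V^w\to V^{w'}$ of $\widetilde\gamma(s)$ is $s^{w-w'}$ times that of $\gamma$. It must therefore vanish for $w'>w$, and it agrees with that of $a$ for $w'=w$. This proves the claim.

\textsc{Step 3}: The claim gives a filtration of $\cG_X$ whose quotients are the bundles associated with the $V^w$. The filtration and these identifications are natural, because the trivializations of Step 1 pull back to trivializations of the same kind. Refine the filtration by composition series of the $V^w$. Every simple representation of $\Gamma^\ell$ is an external product of representations of $\Gamma$, which finishes the proof.
\end{proof}

\subsection{Powers and symmetric products}

\begin{proposition}\label{prop-powers}
The Grothendieck group of the natural space $X^n$ is generated by the direct images of the bundles $V_1(X)\boxtimes\dots\boxtimes V_\ell(X)$ under the diagonal embeddings $X^\ell\to X^n$ given by surjections $[n]\to[\ell]$.
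\end{proposition}
\begin{proof}
Let $\cI_{ij}$ be the ideal of the diagonal $x_i=x_j$. Apply Proposition \ref{prop-conf} and Lemma \ref{lem-localization} with $\cI=\prod_{i<j}\cI_{ij}$. It remains to treat sheaves killed by $\cI$. Such a sheaf has a natural filtration in which each quotient is killed by a single $\cI_{ij}$, and is therefore the direct image of a natural sheaf on $X^{n-1}$. We conclude by induction on $n$.
\end{proof}

\begin{theorem}\label{thm-devissage}
Let $\cG$ be a natural coherent sheaf on $S^n$ and let $b\geq0$. There is a finite expression
\[
[\cG_X]=\sum c\cdot\Delta_{n_1*}[V_1(X)]\cdots\Delta_{n_\ell*}[V_\ell(X)]\quad\text{in }G_0(S^n(X)),
\]
valid for all families with $\dim B\leq b$. The rational numbers $c$, the positive integers $n_i$ with sum $n$, and the representations $V_i$ are independent of the family.
\end{theorem}
\begin{proof}
Call a system of classes \emph{polynomial} if it has such an expression. By Proposition \ref{prop-powers}, the direct image under $\nu$ of any natural coherent sheaf on $X^n$ is polynomial.

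We use noetherian induction on the support of $\cG_{\A^d}$. Let $S\subset S^n$ be the natural closed subspace defined by the radical of the annihilator of $\cG$. Filtering by the powers of this ideal, we may assume that $\cG$ is a sheaf on $S$, and that $S(\A^d)\neq\emptyset$.

Let $\delta\geq1$ be the smallest length of a fiber of $\nu$ over $S(\A^d)$. The locus where the length exceeds $\delta$ is defined by a Fitting ideal of $\nu_*\cO|_S$. It is thus a natural closed subspace $S'\subset S$, and $S'(\A^d)$ is a proper closed subset of $S(\A^d)$. Since $S$ is reduced, $\nu^{-1}(S)\to S$ is locally free of degree $\delta$ outside $S'$.

Form the relative Hilbert space and its universal subspace:
\[
h:M=\Hilb^\delta(\nu^{-1}(S)/S)\longrightarrow S,\qquad \pi:M'\longrightarrow M,\qquad h':M'\longrightarrow X^n .
\]
These spaces are natural, since their formation commutes with base change on $S$. The space $M$ is closed in the Grassmannian of rank $\delta$ quotients of $\nu_*\cO|_S$, so $h$ and $h'$ are proper. We have $h\pi=\nu h'$, and $h$ is an isomorphism outside $S'$. By Lemma \ref{lem-localization} and the induction hypothesis, $[\cG]-h_*[h^*\cG]$ is polynomial. Here $h^*\cG$ is the ordinary inverse image.

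The sheaf $W=\pi_*\cO_{M'}$ is a vector bundle of rank $\delta$. Put $e=\dim M(\A^d)+b$. Charts show that $\dim M(X)\leq e$, so $(1-[W]/\delta)^{e+1}$ annihilates $G_0(M(X))$ by Lemma \ref{lem-nilpotent}. Expanding and using the projection formula, we get
\[
h_*[h^*\cG]=\sum_{i=1}^{e+1}\frac{(-1)^{i-1}}{\delta^i}\binom{e+1}{i}\,
\nu_*h'_*\big[\pi^*(W^{\otimes(i-1)}\otimes h^*\cG)\big].
\]
By Lemma \ref{lem-operations}, each class $h'_*[\,\cdot\,]$ on the right is a finite alternating sum of natural coherent sheaves on $X^n$. So the right side is polynomial.
\end{proof}

\section{The equivariant series of affine space}\label{sec-local}
We use Thomason's localization theorem \cite{Tho92} in the following form, which holds over any field; see \cite[\S2]{Hu25}. Let a torus $T$ act on a projective scheme $M$ with reduced isolated fixed points. For a fixed point $w$ with cotangent space $N_w$, present $\widehat\cO_{M,w}$ equivariantly as a quotient of $\Bbbk[[N_w]]$, and put
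\[
H_w=\frac{\sum_i(-1)^i\ch\operatorname{Tor}_i^{\Bbbk[[N_w]]}(\widehat\cO_{M,w},\Bbbk)}{\ch\Lambda_{-1}N_w},
\]
where $\ch$ denotes the character. Then $\chi_T(M,W)=\sum_wH_w\ch(W|_w)$ for every equivariant vector bundle $W$.

The rational function $H_w$ is multiplicative for products of pointed schemes, and is unchanged by field extension. The series $H_\lambda$ is defined in this way, with the coordinate functions of $\A^d$ having characters $t_1,\dots,t_d$. The fixed points of $\Hilb^n(\A^d)$ are reduced and isolated because the weight spaces of the polynomial ring have dimension one.

Let $T$ be the torus with basic characters $t_i,z_{ja}$. It acts on $P=(\PP^1)^d$ through the $t_i$. Equip $P$ with the equivariant bundles $E_j=\bigoplus_a\cO\otimes z_{ja}$. The fixed points $w_J$ of $P$ are indexed by the subsets $J\subset[d]$. The cotangent characters at $w_J$ are $t_i^{-1}$ for $i\in J$ and $t_i$ for $i\notin J$.

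For $I\subset[d]$ let $L_I=\bigotimes_{i\in I}\mathrm{pr}_i^*\cO(1)$, linearized so that its character at $w_J$ is $\prod_{i\in I\cap J}t_i$. A line bundle on $P$ is trivial near any finite set, so $L_I^{\boxtimes n}$ descends to an equivariant line bundle $L_I^{(n)}$ on $S^n(P)$. These bundles pull back to external products under the addition maps, and $\Delta_n^*L_I^{(n)}=L_I^{\otimes n}$. Define Laurent polynomials $\zeta_{n,I}$ by
\[
\sum_{n\geq1}\zeta_{n,I}Q^n=\log\sum_{n\geq0}\chi_T\big(\Hilb^n(P),\Lambda_n(\bE)\otimes\rho^*L_I^{(n)}\big)Q^n,
\]
and set
\[
c_{n,I}=\prod_{i\notin I}(-t_i^n),\qquad \beta_n=\prod_{i=1}^d\frac{1-t_i^n}{1-t_i}.
\]

\begin{proposition}\label{prop-extraction}
For every $n\geq1$ and every virtual representation $V$ of $\Gamma$,
\[
\sum_Ic_{n,I}\,\zeta_{n,I}=\beta_n\Theta_n,
\qquad
\sum_Ic_{n,I}\,\chi_T\big(P,V(P)\otimes L_I^{\otimes n}\big)=\beta_nV .
\]
\end{proposition}
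\begin{proof}
A fixed point of $\Hilb^n(P)$ is a union of monomial subschemes at the points $w_J$. Its completed local ring is the completed tensor product of those of its pieces, and the characters of $\Lambda_n(\bE)$ and $L_I^{(n)}$ factor in the same way. By localization, the series whose logarithm defines $\zeta_{n,I}$ is a product over $J$. The factor indexed by $J$ is $Z_{\mathrm{loc}}$, with $t_i$ inverted for $i\in J$ and with $Q$ multiplied by $\prod_{i\in I\cap J}t_i$. Hence
\[
\zeta_{n,I}=\sum_JA_J\prod_{i\in I\cap J}t_i^n,
\]
where the $A_J$ are independent of $I$ and $A_\emptyset=\Theta_n/\prod_i(1-t_i)$. Localization on $P$ gives an expression of the same form for $\chi_T(P,V(P)\otimes L_I^{\otimes n})$, with $A_\emptyset=V/\prod_i(1-t_i)$. Both assertions now follow from
\[
\sum_Ic_{n,I}\prod_{i\in I\cap J}t_i^n=\prod_{i\in J}(t_i^n-t_i^n)\prod_{i\notin J}(1-t_i^n),
\]
which is zero unless $J=\emptyset$.
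\end{proof}

\section{Tautological sheaves and the universal formula}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Extension of scalars to $\overline\Bbbk$ is injective on the rational groups $G_0$. Indeed, a relation over $\overline\Bbbk$ is defined over a finite extension, and for a finite extension pullback followed by direct image is multiplication by the degree. So we may assume $\Bbbk=\overline\Bbbk$. Part (i) is contained in Proposition \ref{prop-extraction}, and (iii) follows from (ii) by taking Euler characteristics. Denote the left side of \eqref{eq-formula} by $\mathbf Z(X)$.

\textsc{Step 1}: We show that, given $n$ and $b$, there is a $\QQ[u,v]$-linear combination $V_{n,b}$ of representations of $\Gamma$ such that
\begin{equation}\label{eq-linear}
(\log\mathbf Z(X))_n=\Delta_{n*}V_{n,b}(X)\qquad\text{whenever }\dim B\leq b.
\end{equation}
The higher direct images under $\rho$ of the bundles occurring in $\Lambda_i(\bE)$ are natural coherent sheaves. By Theorem \ref{thm-devissage} we can therefore write
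\[
(\log\mathbf Z(X))_n=\sum_{\ell=1}^nF_\ell(X),
\]
where $F_\ell$ is a fixed combination of products of exactly $\ell$ classes $\Delta_{n_i*}[V_i(X)]$ with $\sum n_i=n$.

Apply this to the disjoint union $X^{\sqcup c}$ of $c$ copies of $X$ over $B$. The finite map $X^{\sqcup c}\to X$ induces a ring homomorphism $\mathbf G(X^{\sqcup c})\to\mathbf G(X)$, which sends $\Delta_{i*}[V(X^{\sqcup c})]$ to $c\,\Delta_{i*}[V(X)]$. It sends $\mathbf Z(X^{\sqcup c})$ to $\mathbf Z(X)^c$. This is because the Hilbert spaces of $X^{\sqcup c}$ are disjoint unions of products of those of $X$, which are flat over $B$, and $\Lambda_i(\bE)$ restricts to the corresponding external products. Thus
\[
c\,(\log\mathbf Z(X))_n=\sum_\ell c^\ell F_\ell(X)\qquad\text{for all }c\geq1 .
\]
Comparing coefficients of $c$ gives $(\log\mathbf Z(X))_n=F_1(X)$, which is \eqref{eq-linear}.

\textsc{Step 2}: Fix a family $X\to B$ and an integer $N\geq\dim\mathrm{Fl}$, with $\mathrm{Fl}$ as in Section \ref{sec-G}. Let $B_N=(\PP^N)^{\dim T}$, with its standard $T$-torsor. The associated bundle construction gives a surjection
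\[
\QQ[t^{\pm1},z^{\pm1}]\longrightarrow G_0(B_N)
\]
whose kernel is generated by the $(1-t_i)^{N+1}$ and $(1-z_{ja})^{N+1}$. Twisting $P$ and its equivariant bundles by the torsor gives a family $P_N\to B_N$. Choose $b\geq\max(\dim B,\dim B_N)$.

Tensoring with the twists of the $L_I^{(n)}$ and pushing forward to $B_N$ defines a ring homomorphism $\mathbf G(P_N)\to G_0(B_N)[u,v][[Q]]$. By flat base change along the torsor, the direct image of a twisted equivariant bundle is the class associated with its equivariant Euler characteristic. Applying this homomorphism to \eqref{eq-linear} for $P_N$, we obtain
\[
\zeta_{n,I}\equiv\chi_T\big(P,V_{n,b}(P)\otimes L_I^{\otimes n}\big)
\]
modulo terms of degree greater than $N$ in the $1-t_i$ and $1-z_{ja}$. Since $\beta_n(1)=n^d$ is invertible in $\QQ$, Proposition \ref{prop-extraction} gives $V_{n,b}\equiv\Theta_n$ modulo such terms. By the choice of $N$, we have $V_{n,b}(X)=\Theta_n(X)$. Now \eqref{eq-linear} proves \eqref{eq-formula}.
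\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-IE}]
Let $R$ be any discrete valuation ring, with residue characteristic $p\geq0$. Theorem \ref{thm-formula}(iii) for the spaces $\PP_I$, together with Proposition \ref{prop-app}, gives
\begin{equation}\label{eq-anyDVR}
\sum_{\emptyset\neq I\subset[m]}(-1)^{|I|-1}\log Z(\PP_I,\bE)=\sum_{n\geq1}\chi\big(X,\Theta_n^{(p)}(X)\big)Q^n .
\end{equation}
If $R$ contains a field, its fraction field also has characteristic $p$. The right side is then $\log Z(X,\bE)$.
\end{proof}

For the corollaries we need the independence of Chern numbers. This is known \cite{LP12,Hu21}, and we include a short proof.

\begin{lemma}\label{lem-test}
Let $\Psi\neq0$ be a homogeneous polynomial of degree $d$ in the Chern classes of $T_X$ and the $E_j$. Then $\int_X\Psi\neq0$ for some product of projective spaces $X$ and some direct sums $E_j$ of line bundles $\cO$ and $\mathrm{pr}_i^*\cO(1)$.
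\end{lemma}
\begin{proof}
List the Chern roots of all the $E_j$ as $\epsilon_1,\dots,\epsilon_r$, and write $\Psi=\sum_\alpha\epsilon^\alpha\Psi_\alpha(T_X)$. Choose $\alpha$ with $\Psi_\alpha\neq0$ and $|\alpha|$ minimal. The matrix of Chern numbers of the products of projective spaces of a given dimension is nonsingular \cite[Theorem 16.7]{MS74}, and it does not depend on the field. So $\int_{X'}\Psi_\alpha\neq0$ for one such product $X'$ of dimension $d-|\alpha|$. Take $X=X'\times\prod_i\PP^{\alpha_i}$, and let $\epsilon_i$ be the hyperplane class of $\PP^{\alpha_i}$. A monomial $\epsilon^{\alpha'}$ vanishes on $X$ unless $\alpha'\leq\alpha$ componentwise. By minimality, $\int_X\Psi=\int_{X'}\Psi_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-universal}]
Apply the Riemann--Roch formula $\chi(X,W)=\int_X\ch(W)\operatorname{td}(T_X)$, where $\ch$ is now the Chern character, to Theorem \ref{thm-formula}(iii). For this formula on smooth proper algebraic spaces see \cite{Gil84,Kha}. Uniqueness and the last assertion follow from Lemma \ref{lem-test}.
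\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Zhou}]
Here $\Theta_n$ is recovered from its value at $z=1$ by replacing $u,v$ with $u/z_{11},vz_{21}$. Put $\epsilon_j=c_1(E_j)$. Rescaling all Chern roots by $n$ shows that
\[
\int_X(1-u^ne^{-n\epsilon_1})(1-v^ne^{n\epsilon_2})\prod_i\frac{x_i}{1-e^{-nx_i}}=\chi\big(X,(1-u^nE_1^\vee)(1-v^nE_2)\big).
\]
Write $D_n=\sum D_{ab}(t)u^av^b$. By Corollary \ref{cor-universal} and Lemma \ref{lem-test}, the coefficients of $Q^n$ in \eqref{eq-Zhou} always agree if and only if, for all $a,b$, the degree $d$ part of
\[
e^{b\epsilon_2-a\epsilon_1}D_{ab}(e^{-x})\prod_i\frac{x_i}{1-e^{-x_i}}
\]
is the zero polynomial. This holds if no $D_{ab}$ has terms of degree at most $d$. Conversely, for $(a,b)\neq(0,0)$, expanding the exponential shows that it forces $D_{ab}$ to have no such terms. Finally $Z_{\mathrm{loc}}=1$ at $z=v=1$, because every nonempty $\lambda$ contains $0$. So $D_n$ vanishes at $v=1$, and $D_{00}=-\sum_{b>0}D_{0b}$ has no such terms either.
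\end{proof}

\section{Mixed characteristic}\label{sec-mixed}
In this section schemes are over $\ZZ_{(p)}$, and flatness refers to this base.

\begin{lemma}\label{lem-monotone}
If $\Hilb^{n+1}(\A^d)$ or $\Hilb^n(\A^{d+1})$ is flat, then so is $\Hilb^n(\A^d)$.
\end{lemma}
\begin{proof}
The scheme of pairs $(Z,x)$ with $x\notin Z$ is \'etale over $\Hilb^{n+1}(\A^d)$, and it is smooth and surjective over $\Hilb^n(\A^d)$. The subschemes of $\A^{d+1}$ that are embedded by the projection to $\A^d$ form an open subscheme of $\Hilb^n(\A^{d+1})$. It is the total space of $\cO^{[n]}$ over $\Hilb^n(\A^d)$. In both cases flatness descends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mixed}]
(a)$\Rightarrow$(b). By Lemma \ref{lem-monotone}, $\Hilb^i(\A^d)$ is flat for $i\leq n$. Pass to the strict henselization of $\ZZ_{(p)}$, whose residue field is infinite. The translates of $\Hilb^i(\A^d)$ under $\GL_2^d$ then cover the special fiber of $\Hilb^i(P)$, where $P=(\PP^1)^d$. So $\Hilb^i(P)$ is flat. Equivariant Euler characteristics of vector bundles are constant in a flat proper family. Hence the $\zeta_{i,I}$ with $i\leq n$ are the same in characteristics $0$ and $p$, and Proposition \ref{prop-extraction} gives (b).

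(b)$\Rightarrow$(c) follows from the formula in Corollary \ref{cor-universal}.

(c)$\Rightarrow$(d). The right side of \eqref{eq-anyDVR} is $\sum_iQ^i\int_Xf_i^{(p)}$, while $\log Z(X,\bE)=\sum_iQ^i\int_Xf_i^{(0)}$.

(d)$\Rightarrow$(a). Let $M=\Hilb^n(\PP^d)$. For large $e$ the line bundle $L=\det\cO(e)^{[n]}$ is ample, since it defines Grothendieck's embedding of $M$ in a Grassmannian. Apply (d) to the smooth family $\PP^d$, with $m=1$ and the single bundle $E_1=\cO(e)^{\oplus c}$. The coefficient of $u_1^0v_1^{nc}$ in $\Lambda_n(\bE)$ is $\pm L^{\otimes c}$. Thus
\[
\chi(M_{\mathbb F_p},L^{\otimes c})=\chi(M_\QQ,L^{\otimes c})\qquad\text{for all }c\geq1 .
\]
Let $\mathcal T$ be the kernel of multiplication by $p$ on $\cO_M$. For large $c$, Serre vanishing gives an exact sequence
\[
0\to H^0(\mathcal T\otimes L^{\otimes c})\to H^0(M,L^{\otimes c})\xrightarrow{\ p\ }H^0(M,L^{\otimes c})\to H^0(M_{\mathbb F_p},L^{\otimes c})\to0 .
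\]
For a finitely generated $\ZZ_{(p)}$-module, the dimension of the cokernel of $p$ minus that of the kernel is the rank. Therefore
\[
\dim H^0(\mathcal T\otimes L^{\otimes c})=\chi(M_{\mathbb F_p},L^{\otimes c})-\chi(M_\QQ,L^{\otimes c})=0
\]
for large $c$. As $L$ is ample, $\mathcal T=0$. So $M$ is flat, and so is its open subscheme $\Hilb^n(\A^d)$.

For $d\leq2$ the Hilbert scheme is smooth over the base \cite{Fog68}. For fixed $d$ and $n$, generic flatness over $\ZZ$ gives (a) for almost all $p$. Jelisiejew \cite{Jel20} proved that for every prime $p$ there is an $n$ such that $\Hilb^n(\A^{16}_\ZZ)$ has an irreducible component lying entirely in characteristic $p$. This scheme is not flat at $p$. By Lemma \ref{lem-monotone}, (a) fails for all larger $n$ and $d$ as well.
\end{proof}

\begin{appendices}
\section{An identity of characteristic numbers in semistable degenerations}\label{sec-app}
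For $m=2$ over a field, the next statement is the double point relation for Chern numbers; see \cite{LP12} and \cite[Appendix B]{Hu21}. Levine and Morel \cite[\S3.1]{LM07} express the class of a normal crossing divisor through a formal group law. Here we need an expression whose terms are all actual spaces.

\begin{proposition}\label{prop-app}
Let $\mathfrak X$ be a semistable degeneration over any discrete valuation ring $R$, and let $\bE$ be a list of bundles on $\mathfrak X$. For every power series $\Theta$ as in Section \ref{sec-G},
\[
\chi\big(X,\Theta(X)\big)=\sum_{\emptyset\neq I\subset[m]}(-1)^{|I|-1}\chi\big(\PP_I,\Theta(\PP_I)\big).
\]
\end{proposition}
\begin{proof}
By truncation we may assume that $\Theta$ is a polynomial. By polarization, the symmetric polynomials in $t$ are spanned by the products $\theta(t_1)\cdots\theta(t_d)$ with $\theta\in\QQ[t]$ and $\theta(1)=1$. For a bundle $W$ let $\theta(W)$ be the product of the values of $\theta$ at its $K$-theoretic Chern roots. This is a polynomial in the exterior powers of $W$, and it is multiplicative in exact sequences. It suffices to treat the classes $\theta(\Omega)\,\kappa$, where $\kappa$ is pulled back from a rational combination of bundles on $\mathfrak X$.

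\textsc{Step 1}: Put $q_i=[\cO_{\mathfrak X}(-Y_i)]$. \'Etale locally along its special fiber, $\mathfrak X$ is \'etale over some $\Spec R[x_0,\dots,x_d]/(x_0\cdots x_c-\varpi)$, with $\varpi$ a uniformizer. So the sheaf $\Omega^{\log}$ of relative logarithmic differentials is a bundle of rank $d$ restricting to $\Omega_X$. With $D_I=\sum_{j\notin I}Y_j|_{Y_I}$, we have the residue sequences
\begin{gather*}
0\to\Omega_{Y_I}(\log D_I)\to\Omega^{\log}|_{Y_I}\to\cO_{Y_I}^{\oplus(|I|-1)}\to0,\\
0\to\Omega_{Y_I}\to\Omega_{Y_I}(\log D_I)\to\bigoplus_{j\notin I}\cO_{Y_{I\cup\{j\}}}\to0 .
\end{gather*}
Compare the second with the sum of the sequences
\begin{equation}\label{eq-divisor}
0\to\cO_{Y_I}(-Y_j)\to\cO_{Y_I}\to\cO_{Y_{I\cup\{j\}}}\to0
\end{equation}
by taking the fiber product of the two surjections. In the Grothendieck group of vector bundles on $Y_I$ we find $[\Omega_{Y_I}]+(m-1)=[\Omega^{\log}]+\sum_{j\notin I}q_j$. Hence
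\begin{equation}\label{eq-thetaY}
\theta(\Omega_{Y_I})=\theta(\Omega^{\log})\prod_{j\notin I}\theta(q_j).
\end{equation}

\textsc{Step 2}: Put $\alpha=\theta(\Omega^{\log})\kappa$. Regard the $\eta_i=1-q_i$ as formal variables, and let $\mathfrak m$ be the maximal ideal of $\QQ[[\eta_1,\dots,\eta_m]]$. Define a linear functional on $\mathfrak m$ by
\[
\Big\langle h\prod_{i\in I}\eta_i\Big\rangle=\chi(Y_I,h\alpha)\qquad(I\neq\emptyset).
\]
By \eqref{eq-divisor} this rule is consistent on monomials. By Lemma \ref{lem-nilpotent} it kills the monomials of degree greater than $d+1$, so it extends to power series.

Set $\sigma_i=1-q_i\cdots q_m$. The special fiber $Y$ is a principal divisor, so $q_1\cdots q_m$ acts as $1$, and $\langle\sigma_1\mathfrak m\rangle=0$. Moreover $\sigma_1=\sum_iq_1\cdots q_{i-1}\eta_i$, and $\cO_Y$ is filtered by the sheaves $\cO_{Y_i}(-Y_1-\dots-Y_{i-1})$. By flatness, $\langle\sigma_1\rangle=\chi(Y,\alpha)=\chi(X,\alpha)$. Writing $F\sim F'$ when $F\in(1+\mathfrak m)F'$, we conclude that
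\begin{equation}\label{eq-unit}
F\sim\sigma_1\quad\Longrightarrow\quad\langle F\rangle=\chi\big(X,\theta(\Omega_X)\kappa\big).
\end{equation}

\textsc{Step 3}: Put $a_i=q_1\cdots q_i$ and $g(t)=(1-t)/\theta(t)$. Along the section of $\PP_I\to Y_I$ given by the summand indexed by $l\in I$, the relative cotangent bundle has roots $a_i/a_l$, for $i\in I\setminus\{l\}$. By torus localization on projective space, the direct image of $\theta(\Omega_{\PP_I/Y_I})$ is given by the Laurent polynomial
\[
\phi_I=\sum_{l\in I}\ \prod_{i\in I\setminus\{l\}}\frac1{g(a_i/a_l)} .
\]
The individual fractions are understood in $\QQ(q_1,\dots,q_m)$. Together with \eqref{eq-thetaY}, this gives
\[
\chi\big(\PP_I,\theta(\Omega_{\PP_I})\kappa\big)=\Big\langle\phi_I\prod_{i\in I}g(q_i)\prod_{j=1}^m\theta(q_j)\Big\rangle .
\]
Since $\prod_j\theta(q_j)\sim1$, by \eqref{eq-unit} it remains to prove $F\sim\sigma_1$ for
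\[
F=\sum_{I\neq\emptyset}(-1)^{|I|-1}\phi_I\prod_{i\in I}g(q_i)
=\sum_{l=1}^mg(q_l)\prod_{i\neq l}\Big(1-\frac{g(q_i)}{g(a_i/a_l)}\Big).
\]
For $l<m$ the factor with $i=l+1$ vanishes, because $a_{l+1}/a_l=q_{l+1}$. So only the term $l=m$ survives. For $t,t'\in1+\mathfrak m$ we have $g(t)-g(t')\sim t'-t$. As $a_i/a_m=(1-\sigma_{i+1})^{-1}$ for $i<m$, it follows that
\[
g(q_m)\sim\sigma_m,\qquad g(a_i/a_m)\sim-\sigma_{i+1},\qquad g(a_i/a_m)-g(q_i)\sim-\sigma_i .
\]
Therefore $F\sim\sigma_m\prod_{i<m}\sigma_i/\sigma_{i+1}=\sigma_1$.
\end{proof}
\end{appendices}

\end{document}
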